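\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title[Smooth reduction to one delay equation]{Smooth reduction of dissipative PDEs to one scalar delay equation}
\author{Claude}
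\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a smooth version of the Takens theorem for dissipative parabolic equations. No spectral gap or inertial manifold is required. Under a non-degeneracy condition on the equilibria alone, the values of one polynomial functional satisfy a scalar $C^\infty$ delay equation with exponentially fading memory. The global attractor of the PDE becomes an attractor of this equation, with the same linearized dynamics above a prescribed decay rate. Every solution of the PDE is recovered from the scalar signal exponentially fast, with an error linear in the noise. The condition holds for the 2D Navier--Stokes system with no-slip walls, any viscosity and an open dense set of forces. Unbounded memory cannot be avoided: in an explicit example, no finite set of $C^1$ functionals observed over a bounded time window admits even a Lipschitz reconstruction. This solves the smoothness problem posed by Kalantarov, Kostianko and Zelik.
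\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The long-time behaviour of a dissipative PDE is expected to be governed by a small closed system, and one would like that system to be as regular as the PDE. An inertial manifold provides such a reduction \cite{FST,T97}. Its construction needs large spectral gaps or some special structure. There are parabolic equations without one \cite{EKZ,KZ}, and none is known for the 2D Navier--Stokes system in a bounded domain. The Ma\~n\'e projection theorem applies much more widely, but in general it yields only H\"older continuous vector fields \cite{R11,Z23}.

Determining functionals \cite{FP,Lad,Chu} give another kind of reduction, in which the state is expressed through the \emph{past} of finitely many observed quantities. If sufficiently many Fourier modes or nodal values are observed, this expression is Lipschitz \cite{HR,FJKT} and can be computed in real time \cite{AOT}. The number of observations required by these methods grows with the Grashof number.

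Kalantarov, Kostianko and Zelik \cite{KKZ} showed that a single functional is determining whenever there are finitely many equilibria, and that on the attractor its values solve a scalar delay equation. Their proof uses Robinson's infinite-dimensional version \cite{R05,R11} of the Takens theorem \cite{Tak,SYC}, and the delay equation and the reconstruction map are only continuous. Such an equation need not have unique solutions. It cannot be linearized, and it says nothing about stability or about the effect of noise. The quantitative versions of the Takens theorem known to us, such as \cite{EYWR,BGS}, concern finite-dimensional systems. Problem 6.2 of \cite{KKZ} asks how essential the loss of smoothness is, and whether it can be removed by allowing infinite delay.

We answer both questions. With infinite delay the reduction is $C^\infty$, and with bounded delay it can fail to be Lipschitz. We consider the equation
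\begin{equation}\label{eq}
\Dt u+Au=f(u)
\end{equation}
in a real Hilbert space $H$ with norm $\|\cdot\|$. Here $A$ is positive and self-adjoint with compact inverse, $H^s:=D(A^{s/2})$, and $f:H\to H^{-\sigma}$ is smooth for some $0\le\sigma<2$. The external force is included in $f$. Throughout, \emph{smooth} means $C^\infty$ with each derivative bounded on bounded sets. We assume that \eqref{eq} generates a semigroup $S(t)$ with a global attractor $\cA$.

Let $\cR$ be the set of equilibria, let $L_p:=-A+f'(p)$ for $p\in\cR$, and let $\cK$ be the set of solutions $u:\R_-\to\cA$. For a function $y$ of time we put
$$
y_t(s):=y(t+s)\quad(s\le0),\qquad \|y\|_\beta:=\sup_{s\le0}e^{\beta s}|y(s)|,
$$
and similarly for functions with values in $H$. We write $C_b$ for the space of bounded continuous functions on $\R_-$ with the supremum norm.

\begin{theorem}\label{T1}
Let $\beta>0$. Assume that $\cR$ is finite and that, for every $p\in\cR$, all eigenvalues of $L_p$ with $\re\lambda\ge-\beta$ are geometrically simple. Then there are a polynomial $F:H\to\R$ in finitely many Fourier modes and smooth maps $\Theta:C_b\to H$, $G:C_b\to\R$ such that
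\begin{equation}\label{fade}
\|\Theta(y)-\Theta(\tilde y)\|+|G(y)-G(\tilde y)|\le C\|y-\tilde y\|_\beta
\end{equation}
and the following hold.

\textup{(i)} For every trajectory $u$ on $\cA$, the signal $y=F\circ u$ satisfies $u(t)=\Theta(y_t)$ and
\begin{equation}\label{dde}
y'(t)=G(y_t).
\end{equation}
The map $u\mapsto F\circ u$ from $\cK$ onto its image $\cY$ is bi-Lipschitz for $\|\cdot\|_\beta$.

\textup{(ii)} Equation \eqref{dde} is globally well posed for initial data in $C_b$. In the metric $\|\cdot\|_\beta$, the compact invariant set $\cY$ is Lyapunov stable and uniformly attracts a neighbourhood of itself.

\textup{(iii)} For $u\in\cK$, the map $w\mapsto F'(u)w$ is an isomorphism between the solutions on $\R_-$ with finite norm $\|\cdot\|_\beta$ of the linearizations of \eqref{eq} along $u$ and of \eqref{dde} along $F\circ u$.

\textup{(iv)} For every solution $u(t)$, $t\ge0$, of \eqref{eq} and every continuous signal $y$ on $\R$ that is bounded on $\R_-$,
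$$
\|\Theta(y_t)-u(t)\|\le C_ue^{-\beta t}+C\sup_{0\le s\le t}e^{-\beta(t-s)}|y(s)-F(u(s))|,
$$
where $C$ does not depend on $u$ or $y$.
\end{theorem}

Such an $F$ can be found arbitrarily close to any given polynomial in finitely many modes, and the conclusions persist under small perturbations of $F$. By (iii), the scalar equation has exactly the same eigenvalues and Floquet exponents as the PDE in the half-plane $\re\lambda>-\beta$. In particular, the reduction creates no spurious instabilities along the attractor. Property (iv) is data assimilation from one noisy scalar signal.

The hypothesis is generic in the main example of the theory.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\nu,\beta>0$. For an open dense set of forces $g\in C^\infty(\bar\Omega,\R^2)$, the Navier--Stokes system
\begin{equation}\label{NS}
\Dt u+(u,\nabla)u+\nabla p=\nu\Delta u+g,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,
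\end{equation}
in the space of solenoidal fields of class $H^1_0$, satisfies the assumptions and hence the conclusions of Theorem \ref{T1}.
\end{theorem}

The next two results show that neither the infinite memory nor the spectral condition is an artefact of the proof.

\begin{theorem}\label{T3}
There is an equation \eqref{eq} with a bounded smooth $f:H\to H$, satisfying the assumptions of Theorem \ref{T1} for small $\beta$, for which the estimate
\begin{equation}\label{window}
\|u(0)-v(0)\|\le C\sup_{-T\le t\le0}|F(u(t))-F(v(t))|,\qquad u,v\in\cK,
\end{equation}
fails for all finite $C,T,m$ and all $F\in C^1(H,\R^m)$.
\end{theorem}

\begin{proposition}\label{P4}
Let all equilibria be hyperbolic, and let $m_*$ be the largest geometric multiplicity of an unstable eigenvalue of the operators $L_p$ \textup{(}$m_*=1$ if there is none\textup{)}. Then $m_*$ is the least $m\ge1$ for which \eqref{window} holds with $T=\infty$ for some smooth $F:H\to\R^m$. For $m=m_*$ and small $\beta$, Theorem \ref{T1} holds with $\R^m$-valued $F$ and $G$.
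\end{proposition}

Without an inertial manifold, the directions tangent to $\cA$ may span an infinite-dimensional space, so one cannot expect a finite delay map to be an immersion. We use instead only the solutions of the variational equation that grow at most like $e^{\beta|t|}$ as $t\to-\infty$. After normalization they form a compact finite-dimensional set, so a generic functional detects all of them. This gives uniform detectability in the sense of control theory, and hence a stabilizing feedback of rank one. We then make that feedback a smooth function of the observed signal, in such a way that the resulting equation forgets its initial state for \emph{every} signal. Its unique bounded solution is $\Theta$.

Several classical ideas enter. The dimension count follows \cite{SYC}. The feedback comes from Kalman--Bucy theory \cite{KB}, see \cite{DI} for infinite-dimensional non-autonomous systems, and the condition at equilibria is the Hautus test \cite{Hau}. Theorem \ref{T3} combines the mode-shifting mechanism of \cite{EKZ} with a moment argument of the kind used in \cite{FR}.

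Section \ref{s2} contains preliminaries. Suitable functionals are found in Section \ref{s3}, and the reduction is constructed in Section \ref{s4}. Section \ref{s5} treats the Navier--Stokes system. Theorem \ref{T3} and Proposition \ref{P4} are proved among the examples of Section \ref{s6}, and Section \ref{s7} lists open problems.

\section{Preliminaries}\label{s2}

Solutions are understood in the mild sense. The map $(t,u)\mapsto S(t)u$ is continuous for $t\ge0$ and $C^\infty$ for $t>0$, and $DS(t)(u)$ is compact for $t>0$; see \cite{Hen}. The set $\cK$ is compact in $C_{loc}(\R_-,H)$, and $u_t\in\cK$ for $u\in\cK$, $t\le0$. A \emph{variation} along $u\in\cK$ is a solution on $\R_-$ of $\Dt w+Aw=f'(u(t))w$.

The following facts are standard consequences of the bound $\|e^{-tA}\|_{H^{-\sigma}\to H}\le Ct^{-\sigma/2}$ and the singular Gronwall lemma \cite[Chapter 7]{Hen}.

\begin{lemma}\label{Llin}
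Let $B(t):H\to H^{-\sigma}$ be norm continuous with $\|B(t)\|\le b$, and let $E(t,s)$ be the evolution operator of $\Dt w+Aw=B(t)w$.

\textup{(a)} We have $\|E(t,s)\|\le C_0e^{C_0(t-s)}$ with $C_0=C_0(b)$. For bounded $t-s$, the operator $E(t,s)$ is Lipschitz in $B$ for the uniform norms.

\textup{(b)} If $\|E(t,s)\|\le Ce^{-\gamma(t-s)}$, then solutions of $\Dt w+Aw=Bw+h$ satisfy
$$
\|w(t)\|\le Ce^{-\gamma(t-s)}\|w(s)\|+C'\int_s^t\big(1+(t-r)^{-\sigma/2}\big)e^{-\gamma(t-r)}\|h(r)\|_{H^{-\sigma}}dr.
$$
Hence decay at any rate $\gamma_1<\gamma$ survives uniformly small perturbations of $B$. All constants depend only on $b,C,\gamma,\gamma_1$.

\textup{(c)} Let $w_j$ solve such equations on $[-s_j,0]$, where $s_j\to\infty$ and $b$ is fixed. If the $w_j$ are uniformly bounded on bounded intervals, then a subsequence converges in $C_{loc}(\R_-,H)$. If also $B_j\to B$ locally uniformly, then the limit solves the limit equation.
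\end{lemma}

\begin{lemma}\label{Lstab}
For all $\eps,\ell>0$ there is $\eta>0$ with the following property. Let $\Dt v+Av=f(v)+\xi(t)$ on an interval starting at $0$, with $\dist(v(0),\cA)\le\eta$ and $\|\xi(t)\|\le\eta e^{-t}$. Then on every subinterval of length $\ell$ the function $v$ is within $\eps$ of a trajectory on $\cA$. Moreover, $\dist(v(t),\cA)\to0$ as $t\to\infty$, uniformly over such $v$ defined on $\R_+$.
\end{lemma}

\begin{proof}
The attractor is Lyapunov stable. So, given $\eps_1$, there are $\eps_2$ and $t_1$ such that orbits from the $\eps_2$-neighbourhood of $\cA$ stay in the $\eps_1/2$-neighbourhood and lie in the $\eps_2/2$-neighbourhood at time $t_1$. For small $\eta$, continuous dependence shows inductively that $v$ is in the $\eps_2$-neighbourhood at the times $jt_1$ and never leaves the $\eps_1$-neighbourhood. Taking $\eps_1$ small gives the first claim. For the second, compare $v(t)$ with $S(t_2)v(t-t_2)$, choosing first $t_2$ and then $t$ large.
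\end{proof}

The first condition in the next definition is separation of trajectories, as in \cite{KKZ}. The second is its infinitesimal counterpart.

\begin{definition}\label{Dsep}
A smooth map $F:H\to\R^m$ is \emph{$\beta$-separating} if

(S1) for $u,v\in\cK$, the identity $F\circ u=F\circ v$ implies $u=v$;

(S2) for $u\in\cK$ and a variation $w$ along $u$ with $\|w\|_\beta<\infty$, the identity $F'(u(t))w(t)\equiv0$ implies $w=0$.

It is \emph{$\beta$-admissible} if (S1) and (S2) hold for constant $u,v$.
\end{definition}

\begin{lemma}\label{Lhaut}
A smooth $F$ is $\beta$-admissible if and only if it is injective on $\cR$ and, for each $p\in\cR$, the map $F'(p)$ is injective on every complex eigenspace of $L_p$ with $\re\lambda\ge-\beta$.
\end{lemma}

\begin{proof}
A variation along $p$ with $\|w\|_\beta<\infty$ lies in the finite-dimensional spectral subspace of $L_p$ for $\re\lambda\ge-\beta$. The vectors $w_0$ of this subspace with $F'(p)e^{tL_p}w_0\equiv0$ form an invariant subspace. If it is non-zero, its complexification contains an eigenvector annihilated by $F'(p)$. Conversely, such an eigenvector $e$ gives the non-zero variation $\re(e^{\lambda t}e)$ or $\operatorname{Im}(e^{\lambda t}e)$, which violates (S2).
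\end{proof}

Fix a ball $\mathcal B\subset H$ containing $\cA$ in its interior.

\begin{lemma}\label{Lopen}
Both properties in Definition \ref{Dsep} are open for the norm of $C^1(\mathcal B)$.
\end{lemma}

\begin{proof}
Let $F$ be $\beta$-separating and let $F_j\to F$. Suppose that (S2) fails for $F_j$ with the pair $(u_j,w_j)$. After a time shift and a rescaling, $\|w_j\|_\beta\le1$ and $\|w_j(0)\|\ge1/2$. By Lemma \ref{Llin}(c), a limit pair violates (S2) for $F$.

Suppose that (S1) fails for $F_j$ with $u_j\ne v_j$, and put $m_j=\sup_{t\le0}\|u_j(t)-v_j(t)\|$. After a time shift we may assume $\|u_j(0)-v_j(0)\|\ge m_j/2$ and $\|u_j(t)-v_j(t)\|\le m_j$. By (S1) for $F$, the two sequences have a common limit $u$ along a subsequence. By the mean value formula and Lemma \ref{Llin}(c), a subsequence of $(u_j-v_j)/m_j$ converges to a bounded non-zero variation $w$ along $u$ with $F'(u)w\equiv0$. This contradicts (S2).

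The same proof applies when only constant trajectories are considered.
\end{proof}

\section{A Takens theorem for trajectories and their variations}\label{s3}

We show that the equilibria are the only obstruction to being $\beta$-separating. The set $\cR$ is arbitrary in this section.

\begin{theorem}\label{Tgen}
Let $F_0:H\to\R^m$ be $\beta$-admissible. There are polynomials $q$ in finitely many Fourier modes, arbitrarily small in $C^1(\mathcal B)$, such that $F_0+q$ is $\beta$-separating. Their degree is bounded in terms of the equation and $\beta$.
\end{theorem}

\begin{proof}
\emph{Step 1. A finite-dimensional set of variations.} Let
$$
\cW:=\{(u(0),w(0)):\ u\in\cK,\ w\text{ is a variation along }u,\ \|w\|_\beta\le1\}.
$$
This set is compact by Lemma \ref{Llin}(c). Put
$$
\mathcal T(x,z):=\big(S(1)x,\,e^\beta DS(1)(x)z\big).
$$
If $(u,w)$ is a pair as above, so is $(u_{-1},e^{-\beta}w_{-1})$. Hence $\cW\subset\mathcal T(\cW)$. The derivative of $\mathcal T$ is compact, because $D^2S(1)(x)(z,\cdot)$ is a norm limit of difference quotients of compact operators.

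By Ma\~n\'e's theorem \cite{Man}, a compact set that is contained in its image under a $C^1$ map with compact derivative has finite box-counting dimension. Fix an integer $J>2\dim_B\cW$. Since $\cA\times\{0\}\subset\cW$, both of the sets
\begin{align*}
Z_1&:=\{(x,x')\in\cA\times\cA:\ \Dt S(t)x|_{t=1}\ne0,\ S(1)x\ne S(1)x'\},\\
Z_2&:=\{(x,z)\in\cW:\ \Dt S(t)x|_{t=1}\ne0,\ DS(1)(x)z\ne0\}
\end{align*}
have dimension less than $J$. They are locally compact.

\emph{Step 2. General position.} Let $\mathcal P$ be the Banach space of continuous polynomials $H^{-2}\to\R^m$ of degree at most $2J$. We claim that for $q$ in a residual subset of $\mathcal P$, and $F=F_0+q$, neither of the functions
\begin{equation}\label{signals}
\begin{aligned}
&F(S(t)x)-F(S(t)x'),&&(x,x')\in Z_1,\\
&F'(S(t)x)\,DS(t)(x)z,&&(x,z)\in Z_2,
\end{aligned}
\end{equation}
vanishes identically for $0<t<1$.

Fix $\zeta_0=(x,x')\in Z_1$. Choose a continuous linear functional $l$ on $H^{-2}$ that annihilates neither $\Dt S(t)x|_{t=1}$ nor $S(1)x-S(1)x'$. For distinct $t_1,\dots,t_J<1$ close to $1$, the numbers $\alpha_i=l(S(t_i)x)$ are distinct and differ from all $\alpha_j'=l(S(t_j)x')$. Take polynomials $\pi_i$ of degree at most $2J$ with $\pi_i(\alpha_j)=\delta_{ij}$ and $\pi_i(\alpha_j')=0$. Let $q_i\in\mathcal P$ have first component $\pi_i\circ l$ and the other components zero.

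Let $e(\zeta,q)\in\R^J$ consist of the first components of \eqref{signals} at the times $t_j$. Then
$$
e\Big(\zeta,q+\sum_is_iq_i\Big)=e(\zeta,q)+M(\zeta)s,
$$
where $e$ and $M$ are $C^1$ in $\zeta$ and $M(\zeta_0)$ is the identity. So $M$ is invertible on a compact neighbourhood $X$ of $\zeta_0$ in $Z_1$. The vectors $s$ for which the right side vanishes at some $\zeta\in X$ form a Lipschitz image of $X$, which is a null set in $\R^J$. Thus the closed set of those $q$ for which $e(\cdot,q)$ has a zero in $X$ is nowhere dense.

For $(x,z)\in Z_2$ we argue in the same way. We now require $l(DS(1)(x)z)\ne0$ and $\pi_i'(\alpha_j)=\delta_{ij}$, so that $M(\zeta_0)$ is diagonal and invertible. Countably many sets $X$ cover $Z_1$ and $Z_2$, and the claim follows.

\emph{Step 3. Conclusion.} Take a small $q$ in this residual set. By Lemma \ref{Lopen}, $F$ is $\beta$-admissible, so it remains to consider a non-constant $u\in\cK$. By forward uniqueness, $\Dt u(t)\ne0$ for all sufficiently negative $t$. Likewise $u(t)\ne v(t)$ for such $t$ if $v\ne u$, and $w(t)\ne0$ if $w$ is a non-zero variation. Hence $(u(t-1),v(t-1))\in Z_1$. If $\|w\|_\beta<\infty$, then also $(u(t-1),cw(t-1))\in Z_2$ for some $c>0$. Step 2 gives (S1) and (S2).

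Finally, let $P_N$ be the projector onto the first $N$ eigenvectors of $A$. Since $\|1-P_N\|_{H\to H^{-2}}\to0$, we have $q\circ P_N\to q$ in $C^1(\mathcal B)$. By Lemma \ref{Lopen} we may replace $q$ with $q\circ P_N$.
\end{proof}

\section{The smooth reduction}\label{s4}

Throughout this section $F:H\to\R^m$ is $\beta$-separating, and signals take values in $\R^m$. We prove the following.

\begin{theorem}\label{Tred}
There is a smooth map $\Theta:C_b\to H$ that satisfies \eqref{fade}, the assertions of Theorem \ref{T1}\textup{(i)} about $\Theta$ and $\cY$, and \textup{(iv)}. If $F$ extends to a smooth map on $H^{-2}$, then there is a smooth $G$ for which all the conclusions of Theorem \ref{T1} hold.
\end{theorem}

We begin with the linear theory. For $u\in\cK$ and $s\le t\le0$ put
$$
U(t,s):=e^{\beta(t-s)}DS(t-s)(u(s)),\qquad \Gamma(t):=F'(u(t)).
$$

\begin{lemma}\label{Ldet}
There are $T_1,C_1>0$ such that, for all $u\in\cK$, $s\le-T_1$ and $w\in H$,
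\begin{equation}\label{det}
\|U(s+T_1,s)w\|^2\le\tfrac14\|w\|^2+C_1^2\int_s^{s+T_1}|\Gamma(t)U(t,s)w|^2dt.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{det} fails with $T_1=C_1=j$ for every $j$. After a time shift we obtain trajectories $u_j$ on $\cA$ and functions $W_j(t)=U_j(t,0)w_j$ on $[0,j]$ with
$$
\|W_j(0)\|<2\|W_j(j)\|,\qquad\|\Gamma_jW_j\|_{L^2(0,j)}<\|W_j(j)\|/j.
$$
Along a subsequence there are $s_j\to\infty$ and $c>0$ with $\|W_j(s_j)\|\ge c\max_{[0,j]}\|W_j\|$. Indeed, if the maximum points are unbounded, we take them as $s_j$. Otherwise Lemma \ref{Llin}(a) gives $\max\|W_j\|\le C\|W_j(0)\|\le2C\|W_j(j)\|$, and we take $s_j=j$.

By Lemma \ref{Llin}(c), along a further subsequence $u_j(s_j+\cdot)$ converges to some $u\in\cK$ and $W_j(s_j+\cdot)/\|W_j(s_j)\|$ converges to a bounded function $W$. We have $\|W(0)\|=1$ and $\Gamma W\equiv0$. Then $w=e^{-\beta t}W$ violates (S2).
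\end{proof}

\begin{proposition}\label{Pgain}
There are $\gamma>\beta$, $C>0$ and a continuous map $K$ from $\cK$ to the linear operators $\R^m\to H$ such that, for every $u\in\cK$, the evolution operator of
\begin{equation}\label{gain}
\Dt w+Aw=f'(u(t))w-K(u_t)F'(u(t))w
\end{equation}
has norm at most $Ce^{-\gamma(t-s)}$.
\end{proposition}

\begin{proof}
For $t\le0$, $\zeta\in H$ and a control $c\in L^2(-\infty,t;\R^m)$, define the dual state
\begin{equation}\label{dual}
z(s)=U^*(t,s)\zeta-\int_s^tU^*(r,s)\Gamma^*(r)c(r)\,dr,\qquad s\le t.
\end{equation}
Let $I(t,\zeta)$ be the infimum of $\int_{-\infty}^t(\|z\|^2+|c|^2)\,ds$ over all controls.

\emph{Finite cost.} Put $Ow:=\Gamma(\cdot)U(\cdot,s)w\in L^2(s,s+T_1)$. By \eqref{det}, the operator $U(s+T_1,s)$ factors through $w\mapsto(w/2,C_1Ow)$ by a contraction. Thus
$$
U(s+T_1,s)=U_1+U_2O,\qquad\|U_1\|\le\tfrac12,\quad\|U_2\|\le C_1.
$$
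The control $c=U_2^*z(s+T_1)$ on $(s,s+T_1)$ gives $z(s)=U_1^*z(s+T_1)$. Iterating, we get $I(t,\zeta)\le C_2\|\zeta\|^2$ with $C_2$ independent of $u$ and $t$.

\emph{Decay of the optimal state.} The pairs $(z,c)$ of finite cost form a closed affine subspace of $L^2\times L^2$. So the minimizer exists, is unique and is linear in $\zeta$. Therefore $I(t,\zeta)=(P(u_t)\zeta,\zeta)$ for a self-adjoint operator with $0\le P(u_t)\le C_2$.

The restriction of the optimal pair to $(-\infty,s]$ is optimal for $z(s)$. Hence the function $i(s):=\int_{-\infty}^s(\|z\|^2+|c|^2)$ equals $I(s,z(s))$, and $i'\ge\|z\|^2\ge i/C_2$. This gives $i(s)\le C_2e^{-(t-s)/C_2}\|\zeta\|^2$. By \eqref{dual}, $\|z(s)\|^2\le Ci(s+1)$ for $s\le t-1$. Consequently
\begin{equation}\label{zdec}
\|z(s)\|\le Ce^{-(t-s)/(2C_2)}\|\zeta\|,\qquad s\le t.
\end{equation}

\emph{Continuity of $P$.} Let $u,\tilde u\in\cK$ be close on $[-j,0]$. For $\tilde u$, use the optimal control of $u$ on $[-j,0]$ and continue optimally. By Lemma \ref{Llin}(a) and \eqref{zdec},
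$$
P(\tilde u)\le P(u)+Ce^{-j/C_2}+o(1),
$$
where $o(1)$ refers to $\sup_{[-j,0]}\|u-\tilde u\|\to0$. Exchanging $u$ and $\tilde u$ shows that $P$ is norm continuous. Put $K(u):=P(u)F'(u(0))^*$.

\emph{Feedback form.} On $[s,t]$ the optimal control minimizes $\int_s^t(\|z\|^2+|c|^2)+(P(u_s)z(s),z(s))$. The Euler--Lagrange equation is
$$
c(r)=\Gamma(r)\Big(U(r,s)P(u_s)z(s)+\int_s^rU(r,\rho)z(\rho)\,d\rho\Big),\qquad s<r<t.
$$
So $c$ is continuous, and letting $r\to s$ gives $c(s)=K(u_s)^*z(s)$.

Let $E_K(t,s)$ be the evolution operator of \eqref{gain} multiplied by $e^{\beta(t-s)}$. It satisfies
$$
E_K(t,s)=U(t,s)-\int_s^tE_K(t,r)K(u_r)\Gamma(r)U(r,s)\,dr.
$$
Taking adjoints, we see that $E_K^*(t,s)\zeta$ solves the same Volterra equation as the optimal $z(s)$. The two coincide, and \eqref{zdec} proves the proposition with $\gamma=\beta+1/(2C_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tred}]
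Fix $\beta<\beta'<\gamma_2<\gamma_1<\gamma$, and write $|y|_n$ for the norm of $y$ in $L^2(-n,0)$. The parameters $\delta\in(0,1]$, $T$ and $M$ will be chosen in Step 2.

\emph{Step 1. An equation driven by the signal.} By (S1) and compactness of $\cK$, there are $n,\rho>0$ such that, for $u,\tilde u\in\cK$,
$$
|F\circ u-F\circ\tilde u|_n\le4\rho\ \Longrightarrow\ \|u(0)-\tilde u(0)\|+\|K(u)-K(\tilde u)\|\le\delta.
$$
Cover $\cY$ by finitely many balls of radius $\rho$ in $L^2(-n,0)$, with centres $F\circ u^j$. Take functions $\pi_j\ge0$ on this Hilbert space, supported in the concentric balls of radius $3\rho$, such that $\sum\pi_j\le1$ with equality on the balls of radius $2\rho$. They can be built from cut-offs of the squared distances, so they are $C^\infty$ with bounded derivatives. Put
$$
a(y):=\sum_j\pi_j(y)u^j(0),\qquad k(y):=\sum_j\pi_j(y)K(u^j).
$$
These maps are bounded independently of $\delta$, and for $u\in\cK$
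\begin{equation}\label{coarse}
|y-F\circ u|_n\le\rho\ \Longrightarrow\ \|a(y)-u(0)\|+\|k(y)-K(u)\|\le\delta.
\end{equation}

Let $\ell:=n+T$. In the same way construct $d:L^2(-\ell,0)\to[0,1]$ with $d=0$ at distance at most $\rho/4$ from $\cY$ and $d=1$ at distance at least $\rho$. Let $\vartheta\in C_0^\infty(\R^m,\R^m)$ be the identity on the ball of radius $1+\max_\cA|F|$. Let $\chi:H\to H$ be a radial map with bounded derivatives of all orders such that $\chi(z)=z$ for $\|z\|\le3\delta$, $\|\chi\|\le4\delta$ and $\|\chi'\|\le1$.

With $a=a(y)$ and $z=v-a$, define
\begin{align*}
N(v,y)&:=f(v)+k(y)\big(\vartheta(y(0))-F(v)\big),\\
\cN(v,y)&:=N(a+\chi(z),y)+N_v(a,y)\big(z-\chi(z)\big)-Md(y)z.
\end{align*}
The map $\cN$ depends on $y$ only through $y(0)$ and the restriction of $y$ in $L^2(-\ell,0)$. It is $C^\infty$ in these variables and in $v$, and all its derivatives are bounded when $v$ is bounded. We study the equation
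\begin{equation}\label{obs}
\Dt v+Av=\cN(v,y_t).
\end{equation}

Call a pair $(v,y)$ \emph{locked} if for some $u\in\cK$
$$
|y-F\circ u|_\ell<\rho/4,\qquad|y(0)-F(u(0))|<1,\qquad\|v-u(0)\|<2\delta.
$$
This is an open condition. For locked pairs, \eqref{coarse} shows that all cut-offs are inactive:
\begin{equation}\label{lock}
\cN(v,y)=f(v)+k(y)\big(y(0)-F(v)\big).
\end{equation}

\emph{Step 2. Stability for every signal.} We have
$$
\cN_v(v,y)+Md(y)=N_v(a,y)+\big(N_v(a+\chi(z),y)-N_v(a,y)\big)\chi'(z).
$$
The right side has norm at most some $b$ independent of $v,y,\delta,T,M$. If $|y-F\circ u|_n\le\rho$, it lies within $C\delta$ of $f'(u(0))-K(u)F'(u(0))$, for \emph{all} $v$.

Let $y$ be any signal. Let $B(t)$ be $\cN_v(v(t),y_t)$ for a continuous function $v$, or an average of such operators. Denote by $E$ and $E_0$ the evolution operators for $B(t)$ and $B(t)+Md(y_t)$. Then
$$
E(t,s)=\exp\Big(-M\int_s^td(y_r)\,dr\Big)E_0(t,s).
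$$
By Proposition \ref{Pgain} and Lemma \ref{Llin}(b), we can fix $\delta$ and $C_3\ge1$ so that $\|E_0(t,s)\|\le C_3e^{-\gamma_1(t-s)}$ whenever a single trajectory $u$ on $\cA$ satisfies $|y_r-F\circ u_r|_n\le\rho$ for all $r\in[s,t]$. With $C_0=C_0(b)\ge1$, choose $M=C_0+\gamma_1$, and choose $T$ so that $C_0C_3\le e^{(\gamma_1-\gamma_2)T}$.

Let $0\le t-s\le T$. Let $t_0$ be the supremum of those $r\in[s,t]$ with $d(y_r)<1$, or $t_0=s$ if there are none. If $d(y_r)<1$, then $y$ is within $\rho$ of the signal of one trajectory in $L^2(r-n-T,r)$. Hence $\|E(t_0,s)\|\le C_3e^{-\gamma_1(t_0-s)}$. On $(t_0,t]$ we have $d=1$, so $\|E(t,t_0)\|\le C_0e^{-\gamma_1(t-t_0)}$. Multiplying these bounds and iterating, we obtain
\begin{equation}\label{uniform}
\|E(t,s)\|\le Ce^{-\gamma_2(t-s)}\qquad\text{for all }s\le t\text{ and all signals }y.
\end{equation}

\emph{Step 3. The map $\Theta$.} The difference of two solutions of \eqref{obs} with the same signal solves a linear equation covered by \eqref{uniform}. Also $\cN(0,y)$ is bounded. By Lemma \ref{Llin}(b), the solutions with $v(s)=0$ are bounded by a constant $R$ independent of $s$ and $y$, and they converge as $s\to-\infty$. So for every $y\in C_b$ equation \eqref{obs} has exactly one bounded solution $v$ on $\R_-$. Put $\Theta(y):=v(0)$. Then $v(t)=\Theta(y_t)$.

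Consider the equation
$$
v(t)-\int_{-\infty}^te^{-(t-s)A}\cN(v(s),y_s)\,ds=0
$$
for $(v,y)\in C_b(\R_-,H)\times C_b$. Its left side is a $C^\infty$ map, and by \eqref{uniform} its derivative in $v$ has a uniformly bounded inverse. The implicit function theorem shows that $\Theta$ is $C^\infty$. Repeated differentiation shows that all derivatives of $\Theta$ are bounded.

For $\|v\|\le R$ we have
\begin{equation}\label{Nlip}
\|\cN(v,y)-\cN(v,\tilde y)\|_{H^{-\sigma}}\le C\sup_{[-\ell,0]}|y-\tilde y|.
\end{equation}
Together with \eqref{uniform} and Lemma \ref{Llin}(b), this gives
\begin{equation}\label{fade2}
\|\Theta(y)-\Theta(\tilde y)\|\le C\|y-\tilde y\|_{\beta'}\le C\|y-\tilde y\|_\beta.
\end{equation}

If $u\in\cK$ and $y=F\circ u$, then $(u(t),y_t)$ is locked, and $u$ solves \eqref{obs} by \eqref{lock}. Hence $u(t)=\Theta(y_t)$. The bi-Lipschitz property now follows from \eqref{fade2}.

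Any solution $u(t)$, $t\ge0$, approaches $\cA$. So $(u(t),(F\circ u)_t)$ is locked for all $t\ge t_u$, with some $t_u\ge\ell$. For these $t$ the function $u$ solves \eqref{obs} with the signal $F\circ u$. Subtracting this from the equation for $\Theta(y_t)$, and using \eqref{uniform}, \eqref{Nlip} and Lemma \ref{Llin}(b), we get (iv).

\emph{Step 4. The delay equation.} Let $F$ be smooth on $H^{-2}$. With $\mu:=\beta+1$ and $v=\Theta(y)$, define
$$
G(y):=F'(v)\big(-Av+\cN(v,y)\big)-\mu\big(y(0)-F(v)\big).
$$
This map is smooth and globally Lipschitz for $\|\cdot\|_{\beta'}$. So \eqref{fade} holds, and Picard iteration shows that \eqref{dde} is globally well posed.

For any signal, $v(t)=\Theta(y_t)$ is a $C^1$ function with values in $H^{-2}$. Put $e(t):=y(t)-F(v(t))$. Then
\begin{equation}\label{innov}
G(y_t)=\frac d{dt}F(v(t))-\mu e(t),
\end{equation}
so \eqref{dde} is equivalent to $e'=-\mu e$. Signals from $\cY$ have $e=0$, which completes (i).

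To prove (ii), let $y$ solve \eqref{dde} with $\|y_0-F\circ u\|_\beta\le\eta$ for some $u\in\cK$. Then $\|v(0)-u(0)\|\le C\eta$ and $|e(t)|\le C\eta e^{-\mu t}$. For small $\eta$, continuous dependence shows that $(v(t),y_t)$ is locked for $0\le t\le\ell$.

Suppose that $t_*>\ell$ is the first time at which this pair is not locked. By \eqref{lock},
$$
\Dt v+Av=f(v)+k(y_t)e(t)\qquad\text{on }[0,t_*].
$$
By Lemma \ref{Lstab}, on $[t_*-\ell,t_*]$ the function $v$ is as close as we wish to a trajectory on $\cA$, provided that $\eta$ is small independently of $t_*$. Then $y=F(v)+e$ is close to the signal of that trajectory. So the pair is locked at $t_*$, a contradiction.

Thus Lemma \ref{Lstab} applies on all of $\R_+$. On time windows of any fixed length $j$, the solution $y$ stays close to $\cY$ if $\eta$ is small, and it approaches $\cY$ uniformly as $t\to\infty$. The part of $y_t$ older than $j$ contributes at most $Ce^{-\beta j}$ to the distance in $\|\cdot\|_\beta$. This proves (ii).

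\emph{Step 5. Linearization.} Let $u\in\cK$ and $y=F\circ u$. Since $\beta'>\beta$, the derivatives $\Theta'(y)$ and $G'(y)$ extend by continuity in $\|\cdot\|_{\beta'}$ to all continuous $h$ with $\|h\|_\beta<\infty$. By \eqref{lock} and $e=0$, the function $w(t)=\Theta'(y_t)h_t$ solves
\begin{equation}\label{linobs}
\Dt w+Aw=f'(u)w+k(y_t)\big(h(t)-F'(u)w\big).
\end{equation}
By \eqref{uniform}, it is the only solution with $\|w\|_\beta<\infty$.

By \eqref{innov}, the function $h$ solves the linearization of \eqref{dde} exactly when $\tilde e:=h-F'(u)w$ satisfies $\tilde e'=-\mu\tilde e$. As $\mu>\beta$ and $\|\tilde e\|_\beta<\infty$, this means $\tilde e=0$. In that case $w$ is a variation and $h=F'(u)w$. Conversely, a variation $w$ with $\|w\|_\beta<\infty$ solves \eqref{linobs} with $h=F'(u)w$, so $w(t)=\Theta'(y_t)h_t$ and $\tilde e=0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
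Only finitely many equilibria and eigenvectors occur in Lemma \ref{Lhaut}. So any polynomial in finitely many modes becomes $\beta$-admissible after adding a small generic linear combination of finitely many modes. Now apply Theorems \ref{Tgen} and \ref{Tred}. Persistence follows from Lemma \ref{Lopen}.
\end{proof}

\section{The Navier--Stokes system}\label{s5}

Let $H$ be the space of solenoidal fields in $H^1_0(\Omega)$, and let $A$ be $\nu$ times the Stokes operator. The inertial term maps $H$ to $L^{4/3}$, so \eqref{NS} has the form \eqref{eq} with $\sigma=3/2$. It has a global attractor in $H$, see \cite{T97}.

Let $\mathcal U$ be the Fr\'echet space of smooth solenoidal fields vanishing on $\partial\Omega$, and let $\Pi$ be the Leray projector. For $u\in\mathcal U$ put
$$
V_uw:=\Pi\big((u,\nabla)w+(w,\nabla)u\big),\qquad L_u:=-A-V_u.
$$
We need generic simplicity of the spectrum with respect to $u$. For the Stokes operator and perturbations of the domain, simplicity was proved in \cite{OZ}. Our argument uses rapidly oscillating perturbations of $u$, which act at second order as an eddy viscosity, compare \cite{DF}.

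\begin{proposition}\label{Psimple}
The set of $u\in\mathcal U$ for which all eigenvalues of $L_u$ with $\re\lambda\ge-\beta$ are geometrically simple is open and dense.
\end{proposition}

\begin{proof}
These eigenvalues are bounded locally uniformly in $u$, and orthonormal pairs of eigenvectors are precompact by elliptic regularity. So the complement of our set is closed. Suppose that it has an interior point.

\emph{Step 1. A second-order identity.} Near such a point, a Riesz projector reduces the relevant part of the spectrum to a matrix depending analytically on $u$. Pass to an open set on which the number of distinct eigenvalues of this matrix is maximal. Then pass to an open subset on which the sum of their geometric multiplicities is minimal. There all multiplicities are locally constant, and the eigenvalues and eigenspaces are analytic in $u$.

Fix $u$ in this set and an eigenvalue $\lambda$ of geometric multiplicity at least two. Put $\cL=L_u-\lambda$, and let $\langle\cdot,\cdot\rangle$ be the complex bilinear $L^2$ pairing. Take non-zero $\varphi\in\ker\cL$ and $\psi\in\ker\cL^t$ with $\langle\varphi,\psi\rangle=0$. Both are smooth up to the boundary.

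For $h\in\mathcal U$, the operator $L_{u+\eps h}$ has an eigenvalue $\lambda+\eps\lambda_1+\eps^2\lambda_2+\cdots$ with an eigenvector $\varphi+\eps\varphi^{(1)}+\eps^2\varphi^{(2)}+\cdots$. Thus
\begin{equation}\label{pert}
\cL\varphi^{(1)}=V_h\varphi+\lambda_1\varphi,\qquad
\cL\varphi^{(2)}=V_h\varphi^{(1)}+\lambda_1\varphi^{(1)}+\lambda_2\varphi.
\end{equation}
Pairing the second equation with $\psi$ gives
\begin{equation}\label{second}
\langle V_h\varphi^{(1)}+\lambda_1\varphi^{(1)},\psi\rangle=0.
\end{equation}
The first equation is solvable with $\varphi$ replaced by any $\tilde\varphi\in\ker\cL$. Hence $\langle V_h\tilde\varphi+\lambda_1\tilde\varphi,\psi\rangle=0$, and \eqref{second} holds for \emph{every} solution $\varphi^{(1)}$ of the first equation in \eqref{pert}.

Finally, $\lambda_1=-\operatorname{tr}(V_hP_\lambda)/\operatorname{rank}P_\lambda$, where $P_\lambda$ is the Riesz projector. So $\lambda_1$ is the integral of $h$ against a smooth field.

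\emph{Step 2. Behaviour at the wall.} For $\omega=\varphi$ and for $\omega=\psi$, the vector $X=(\omega,\curl\omega)$ satisfies $|\Delta X|\le C(|X|+|\nabla X|)$. To see this, take the curl of the eigenvalue equation and use $\Delta\omega=\nabla^\perp\curl\omega$, where $\nabla^\perp=(-\partial_2,\partial_1)$. If $\omega$ vanished to infinite order on a boundary arc, we could extend it by zero, and unique continuation \cite{Ar} would give $\omega=0$. So there is an arc on which both fields vanish to constant finite orders.

Place the origin on this arc, with the $x_2$-axis along the inner normal. Near the origin write $u=\nabla^\perp U$, $\varphi=\nabla^\perp\Phi$, $\psi=\nabla^\perp\Psi$, with stream functions vanishing on the wall. Then
\begin{equation}\label{wall}
\Phi=ax_2^j+O(|x|^{j+1}),\qquad\Psi=bx_2^l+O(|x|^{l+1}),\qquad ab\ne0,\quad j,l\ge2.
\end{equation}

\emph{Step 3. Oscillating perturbations.} In this step subscripts denote partial derivatives, and $\{X,Y\}=X_1Y_2-X_2Y_1$. Let $\chi$ be a real test function supported in a disc inside $\Omega$ near the origin. Take
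$$
h=\nabla^\perp Z,\qquad Z=\chi\,(e^{iNx_1}+e^{-iNx_1}),\qquad N\to\infty.
$$
By Step 1, $\lambda_1=O(N^{-\infty})$. The curl of the equation $\cL\nabla^\perp Y=V_h\varphi$ is
\begin{equation}\label{curl}
\nu\Delta^2Y-\{U,\Delta Y\}-\{Y,\Delta U\}-\lambda\Delta Y=\{\Phi,\Delta Z\}+\{Z,\Delta\Phi\}.
\end{equation}
Since the leading term on the left is $\nu N^4Y$, we can solve \eqref{curl} up to any power of $1/N$ by a finite sum
$$
Y=\nu^{-1}\sum_\pm e^{\pm iNx_1}\sum_{r\ge0}(\pm N)^{-1-r}Y^{(r)}
$$
with coefficients supported in $\operatorname{supp}\chi$. The part of the right side containing $e^{iNx_1}$ has amplitude $iN^3\Phi_2\chi+N^2(3\Phi_2\chi_1-\Phi_1\chi_2)+O(N)$. Comparing the terms of orders $N^3$ and $N^2$ gives
$$
Y^{(0)}=i\Phi_2\chi,\qquad
Y^{(1)}=-\Phi_2\chi_1-\Phi_1\chi_2-4\Phi_{12}\chi-\nu^{-1}U_2\Phi_2\chi.
$$

The Leray projection of a field supported in our disc is bounded in $L^2$ by the curl of that field. Also $\cL$ has closed range. Hence the first equation in \eqref{pert} has a solution that differs from $\nabla^\perp Y$ in $H^2(\Omega)$ by as high a power of $1/N$ as we wish. So \eqref{second} implies $\langle V_h\nabla^\perp Y,\psi\rangle\to0$.

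On the other hand, integration by parts gives
$$
\langle V_h\nabla^\perp Y,\psi\rangle=-\int Y\Big(\{\Delta\Psi,Z\}+2\sum_{i=1}^2\{\Psi_i,Z_i\}\Big)dx.
$$
The part of the bracket containing $e^{-iNx_1}$ has amplitude
$$
2N^2\Psi_{12}\chi+iN\big(\Delta\Psi_2\,\chi+4\Psi_{12}\chi_1+2(\Psi_{22}-\Psi_{11})\chi_2\big)+O(1).
$$
The oscillating products contribute $O(N^{-\infty})$, and the terms of order $N$ cancel between the two signs. In the terms of order one we write $\chi\chi_i=\frac12(\chi^2)_i$ and integrate by parts. The result is
$$
\langle V_h\nabla^\perp Y,\psi\rangle\to-\frac2\nu\int\chi^2Q\,dx,
$$
where
$$
Q=\Phi_{22}(\Psi_{22}-\Psi_{11})-4\Phi_{12}\Psi_{12}+\Phi_2\Psi_{112}+\Phi_1\Psi_{122}-\frac2\nu U_2\Phi_2\Psi_{12}.
$$
Since $\chi$ is arbitrary, $Q=0$ in $\Omega$ near the origin. But \eqref{wall} gives
$$
Q=ab\,j(j-1)\,l(l-1)\,x_2^{j+l-4}+O(|x|^{j+l-3}),
$$
which is non-zero on the inner normal. This contradiction proves density.
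\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The map $u\mapsto Au+\Pi(u,\nabla)u$ is proper and Fredholm of index zero between the usual Sobolev spaces of any order. By the Sard--Smale theorem its regular values are open and dense, see \cite{FT}. Hence the smooth forces $g$ for which $\Pi g$ is a regular value are open and dense in $C^\infty$.

Near such a force the equilibria are finitely many functions $u^1(g),\dots,u^J(g)$. By the inverse function theorem and elliptic regularity, each $u^i$ is a local homeomorphism from the space of smooth fields $\Pi g$ to $\mathcal U$. The preimages of the set in Proposition \ref{Psimple} are therefore locally open and dense, and so is their finite intersection.
\end{proof}

\section{Examples}\label{s6}

We first show that a bounded memory is not enough.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. The equation.} Let $H=\R^2\times\mathbb C\times\ell^2$, with coordinates $(r,z,\xi,w)$. Let $A$ be the identity on $\R^2\times\mathbb C$, and let $Ae_n=ne_n$ on the basis of $\ell^2$. Consider
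\begin{gather*}
r'=-r+2\tanh r,\qquad z'=-z+3\tanh z,\qquad\xi'=-\xi+\frac{2(\kappa(z)+i)\xi}{1+|\xi|^2},\\
w'+Aw=\zeta(\|w\|^2)\Big(4\alpha(r)w_1e_1+b(r,z)B(\xi)w+\sum_{j\ge1}\chi_j(r,z)w_{N_j+1}b^j\Big).
\end{gather*}
Let $r_0(t)$ and $z_0(t)$ be increasing solutions of the first two equations that join $0$ to the positive equilibria $r_*$ and $z_*$. The cut-off functions take values in $[0,1]$ and satisfy the following.
\begin{itemize}
\item $\zeta=1$ on $[0,1]$, $\zeta'<0$ on $(1,2)$, and $\zeta=0$ on $[2,\infty)$.
\item $\alpha=1$ near $0$, and $\alpha=0$ for $|r|\ge r_0(0)$.
\item $\kappa=1$ for $|z|\le z_0(1)$, and $\kappa=0$ for $|z|\ge z_0(2)$.
\item $b=1$ if $r\ge r_0(0)$ and $z\le z_0(0)$, and $b=0$ if $r\le r_0(-1)$ or $z\ge z_0(1)$.
\end{itemize}

The operator $B(\xi)$ is supported near the unit circle and shifts the modes, as in \cite{EKZ}. Let $D=\operatorname{diag}(0,1)$, let $J$ be the rotation of the plane by $\pi/2$, and let $\theta$ increase from $0$ to $\pi/2$ with $\theta'$ supported in $(1,2)$. For $0\le t\le\pi$, let $B(e^{it})$ act as $\theta'(t)e^{-tD}Je^{tD}$ on each plane spanned by $e_n,e_{n+1}$ with $n$ odd. Let $B(-e^{it})$ act in the same way on the planes with $n$ even, and annihilate $e_1$. On such a plane the propagator of $w'+Aw=Bw$ is $e^{-t(n+D)}e^{\theta(t)J}$. So $N$ consecutive half-turns of $\xi=e^{it}$, starting at $t=0$, send $e_1$ to a non-zero multiple of $e_{N+1}$.

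Let $x^j$ run through all finitely supported rational vectors in $\ell^2$, each repeated infinitely often. Choose $N_1<N_2<\cdots$ with $x^j\in\operatorname{span}(e_1,\dots,e_{N_j})$. Let $\chi_j$ be supported in the rectangle
$$
r_0(N_j\pi+1)<r<r_0(N_j\pi+3),\qquad z_0(1)<z<z_0(3),
$$
and be positive at $(r_0(N_j\pi+2),z_0(2))$. These rectangles are disjoint. The vectors $b^j\in\operatorname{span}(e_1,\dots,e_{N_j})$ are chosen below, with $\|b^j\|\,\|\chi_j\|_{C^j}\le2^{-j}$. Then the nonlinearity is smooth and bounded, so there is a global attractor.

At an equilibrium $\xi=0$, $r\in\{0,\pm r_*\}$ and $z\in\{0,\pm z_*\}$. Also $w=0$, or else $r=0$ and $w=w_1e_1$ with $4\zeta(w_1^2)=1$. These finitely many equilibria are hyperbolic. Their unstable eigenvalues are simple and lie in $\{1,2,3,1\pm2i\}$. So Theorem \ref{T1} applies for small $\beta$.

\emph{Step 2. Pairs of trajectories.} Fix $j$ and write $N=N_j$. Take the solution with $r=r_0(t)$, $z=z_0(t-N\pi)$, and $\xi=e^{it}$ for $t\le N\pi+1$. It converges to $(r_*,z_*,0)$. Along it the term $bB$ acts for exactly $N$ half-turns, and only the $j$-th rectangle is visited.

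With $w=0$ we obtain a trajectory $v_j$ on $\cA$. A second trajectory $u_j$ has $w(t)$ equal to a small multiple of $e_1$ for $t\le0$, tending to zero as $t\to-\infty$. We take the multiple so small that $\|w\|\le1/j$ at all times, so that the equation for $w$ is linear. For $s=t-N\pi\ge3$,
$$
w=c_j\Big(e^{-(N+1)s}e_{N+1}+\sum_{n\le N}\gamma_{jn}b^j_ne^{-ns}e_n\Big),
$$
where $c_j\ne0$ and the numbers $\gamma_{jn}>0$ do not depend on $b^j$. Put
$$
b^j_n:=e^{N^2}e^{(n-N-1)s_j}x^j_n/\gamma_{jn},
$$
with $s_j\ge j$ so large that the required bound on $b^j$ holds. Then, at the time $N\pi+s_j+s$ with $s\ge3-s_j$, the difference $u_j-v_j$ is a fixed non-zero multiple of
$$
\sum_nx_n^je^{-ns}e_n+e^{-N^2-(N+1)s}e_{N+1}.
$$
For $-T\le s\le0$ the last term tends to zero as $j\to\infty$, and both trajectories tend to the equilibrium $p=(r_*,z_*,0,0)$.

Suppose that \eqref{window} holds, and put $a_n=F'(p)e_n\in\R^m$. Passing to the limit along the $j$ with a given $x^j=x$, and then using density, we obtain
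\begin{equation}\label{moment}
\|x\|\le C\sup_{-T\le s\le0}\Big|\sum_nx_ne^{-ns}a_n\Big|
\end{equation}
for all finitely supported $x$.

\emph{Step 3. A moment problem.} By \eqref{moment} and the Hahn--Banach theorem, there are $\R^m$-valued measures $\mu_j$ on $[-T,0]$ whose transforms $\hat\mu_j(\lambda)=\int e^{-\lambda s}d\mu_j$ satisfy $\hat\mu_j(n)\cdot a_n=\delta_{jn}$.

Let $\hat\mu_{j_1},\dots,\hat\mu_{j_k}$ be a maximal subfamily that is independent over the field of meromorphic functions, so $1\le k\le m$. Let $\Delta\not\equiv0$ be a $k\times k$ minor of this subfamily. By Cramer's rule, $\Delta\hat\mu_j=\sum_i\Delta_{ji}\hat\mu_{j_i}$ with entire functions $\Delta_{ji}$. Evaluating at $\lambda=j$ and multiplying by $a_j$, we find that $\Delta(j)=0$ for all $j\notin\{j_1,\dots,j_k\}$.

But $\Delta(\lambda)=\int\tau^\lambda\,d\mu(\tau)$ for a measure $\mu$ on $[1,e^{kT}]$. All sufficiently high moments of $\mu$ vanish, so $\mu=0$ by the Weierstrass theorem. This contradicts $\Delta\not\equiv0$.
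\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
The set $\cR$ is finite, and for small $\beta$ no $L_p$ has eigenvalues with $-\beta\le\re\lambda\le0$. By Lemma \ref{Lhaut}, a generic linear map from sufficiently many modes to $\R^{m_*}$ is $\beta$-admissible. Theorems \ref{Tgen} and \ref{Tred} give the positive part.

If $m<m_*$, then $F'(p)e=0$ for some $p\in\cR$ and some eigenvector $e$ of $L_p$ with $\re\lambda>0$. We may assume that $\re e\ne0$. The unstable manifold theorem \cite{Hen} gives $u^\eps\in\cK$ with
$$
u^\eps(t)=p+\eps\re(e^{\lambda t}e)+o(\eps)\qquad\text{uniformly for }t\le0.
$$
For the pair $u^\eps,p$, the left side of \eqref{window} is of exact order $\eps$ and the right side is $o(\eps)$.
\end{proof}

The set $\cY$ in Theorem \ref{T1}(ii) is a local attractor of the delay equation. For a prescribed $F$ it cannot always be made global.

\begin{example}\label{Eglob}
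Take $u'=-u+2\tanh u$ in $H=\R$, with sinks $\pm r_*$. By Theorem \ref{Tgen} there is a $\beta$-separating polynomial $F$ with $F(0)<c_-<c_+$, where $c_\pm=F(\pm r_*)$. Let $G$ be any map with the properties in Theorem \ref{T1}, and let $G_0(c)$ be its value on the constant history $c$.

The characteristic function $\lambda-G'(c_\pm)e^{\lambda\cdot}$ tends to $+\infty$ as $\lambda\to+\infty$. By (iii) it has no zeros with $\lambda\ge0$. Hence $G_0'(c_\pm)<0$, and $G_0$ has a zero between $c_-$ and $c_+$. This is an equilibrium of \eqref{dde} outside $\cY$.
\end{example}

Theorem \ref{Tred} also applies to explicit functionals.

\begin{example}\label{Enode}
Consider $\Dt u=\nu\partial_x^2u-\phi(u)+g$ in $H=H^1_0(0,\pi)$, with $\phi$ smooth and dissipative and $g\in L^2$. Let $F(u)=u(x_0)$. Differences of trajectories on $\cA$, and variations along them, solve $\Dt w=\nu\partial_x^2w-l(t,x)w$ with $|l|\le L$ for some constant $L$.

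Suppose that $\nu(\pi/x_0)^2>L+\beta$. If $w(t,x_0)\equiv0$ and $\|w\|_\beta<\infty$, the energy estimate on $(0,x_0)$ gives $w=0$ there. Unique continuation then gives $w=0$, as in \cite[Example 5.3]{KKZ}. So $F$ is $\beta$-separating.

By Theorem \ref{Tred}, every solution is recovered from its values at $x_0$ at the rate $e^{-\beta t}$. By \eqref{lock}, for exact data the recovering equation eventually becomes
$$
\Dt v=\nu\partial_x^2v-\phi(v)+g+k(y_t)\big(y(t)-v(t,x_0)\big).
$$
This extends the rank-one feedback of \cite[Example 5.8]{KKZ} to the nonlinear equation with a nodal observation. It is only a partial answer to Problem 6.3 of \cite{KKZ}, since our gain $k$ depends on the attractor.
\end{example}

\section{Open problems}\label{s7}

\begin{problem}
Example \ref{Eglob} exploits an unfortunate ordering of the values of $F$ at the equilibria. Can one always choose $F$ and $G$ so that $\cY$ is the \emph{global} attractor of \eqref{dde}?
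\end{problem}

\begin{problem}
The constants in Lemma \ref{Ldet} come from a compactness argument. For the Navier--Stokes system, how does the best constant in Theorem \ref{T1}(iv) depend on the Grashof number and on the number of functionals?
\end{problem}

\begin{problem}
Theorem \ref{T3} concerns an abstract equation, although its eigenvalues grow like those of a planar domain. Does \eqref{window} fail for the Navier--Stokes system with some force? Also, Proposition \ref{Psimple} uses the wall. Does Theorem \ref{T2} hold on the torus?
\end{problem}

\end{document}
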